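# Exact uncertainty bands for nuclear response functions in dark matter searches

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how far the one-body responses of ³He and ⁴He to dark matter can vary among nuclear Hamiltonians that describe the same data. Existing *ab initio* uncertainty bands are sampled from finite families of interactions. We derive bounds that hold for every interaction and depend on one number, $\nu=\sqrt{2m_NAr^2K}-\frac32(A-1)$, where $r$ and $K$ are the ground-state radius and kinetic energy. The isoscalar spin–orbit response obeys $0\le W_{\Phi''}\le\nu^2/9\pi$ in ⁴He and $0\le W_{\Phi''}(0)\le c^2\nu^2/18\pi$ in ³He, with $c=(7+\sqrt{193})/12$. For $\nu\le2$ we prove that these zero-momentum bands are exact: they are filled by Hamiltonians with identical spectrum, $S$ matrix and radius, and no larger kinetic energy. We also obtain exact isoscalar orbital and spin bands for ³He, the ⁴He recoil-rate band to within 1%, and bounds for heavier nuclei. If $K$ is unrestricted, calibration to one-body charge, magnetic and Gamow–Teller matrix elements does not bound the spin–orbit response at all.

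## I. Introduction

Direct detection experiments look for nuclei recoiling against dark matter particles. In the nonrelativistic effective theory of this process, the target enters through eight nuclear response functions [1,2]. Any limit on a dark matter coupling inherits their uncertainty.

Gazda, Catena and Forssén [3] computed these functions for ³He and ⁴He with 42 chiral interactions. The spin–orbit ($\Phi''$) and orbital ($\Delta$) responses, which vanish in the simplest shell model, came out nonzero and poorly determined. One ⁴He recoil rate varied by a factor of five. The authors suggested that electroweak data could constrain the responses further.

Later work on light targets added two-body currents and estimates of chiral truncation errors [4–7]. It found that scalar two-body matrix elements are correlated with the D-state probability [4,6]. For heavier targets, uncertainties have been assessed with *ab initio* methods [8] and by varying shell-model interactions [9]. All these estimates rely on selected Hamiltonians or on a statistical model. They do not determine which values are possible.

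It has long been known that unitary transformations can change a wave function while preserving the $S$ matrix [10]. For this reason the deuteron D-state probability is not an observable [11], and the same holds for other familiar quantities [12]. Closest to our approach, Polyzou [13] used finite-rank transformations to make the deuteron matter radius arbitrarily large. We use the same device, but fix the radius and cap the kinetic energy, which measures how hard the interaction is. The remaining freedom is then finite and can be found exactly. To our knowledge, this gives the first optimal, interaction-independent uncertainty bands for these responses. All calculations are analytic.

Section II defines the responses and the class of Hamiltonians. Section III derives the helium bands, examines further calibration and heavier targets, and then turns to recoil rates. Section IV discusses the scope of the results.

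## II. Methodology

### A. Dark matter–nucleus interaction

We use the one-body operators and normalization of Ref. [3], with $\hbar=1$. Let $\mathbf R$ and $\mathbf P$ be the center-of-mass (c.m.) position and momentum, and define

$$
\boldsymbol\rho_i=\mathbf r_i-\mathbf R,\qquad \boldsymbol\pi_i=\mathbf p_i-\mathbf P/A,\qquad \mathbf l_i=\boldsymbol\rho_i\times\boldsymbol\pi_i,\qquad \varrho^2=\sum_i\rho_i^2 .
$$

Then $\sum_i\mathbf l_i=\mathbf L$ is the intrinsic orbital angular momentum. Defining the gradient $\nabla_{\boldsymbol\rho_i}$ at fixed remaining Jacobi coordinates would instead multiply the $\Phi''$ and $\Delta$ amplitudes by $A/(A-1)$.

Put $t^0=1$, $t^1=\tau_3$ and $g(x)=3j_1(x)/x$, so that $|g|\le g(0)=1$. In the ground state with $M_J=J$, define the moments

$$
X_\tau(q)=\Big\langle\sum_i t_i^\tau g(q\rho_i)\,\boldsymbol\sigma_i\cdot\mathbf l_i\Big\rangle,\qquad
\Lambda_\tau(q)=\Big\langle\sum_i t_i^\tau g(q\rho_i)\,l_{iz}\Big\rangle . \tag{1}
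$$

We write $X=X_0(0)$, $\Lambda=\Lambda_0(0)$ and $\hat X=\sum_i\boldsymbol\sigma_i\cdot\mathbf l_i$.

The single-nucleon multipoles are $\Phi''_{00}=-g\,\boldsymbol\sigma\cdot\mathbf l/(3\sqrt{4\pi})$ and $\Delta_{10}=-g\,l_z/\sqrt{24\pi}$. Hence, for both isotopes,

$$
W_{\Phi''}^{\tau\tau'}=\frac{2J+1}{36\pi}X_\tau X_{\tau'} . \tag{2}
$$

For ³He, using $\mathbf J=\mathbf L+\mathbf S$, we also have

$$
W_\Delta^{\tau\tau'}=\frac{\Lambda_\tau\Lambda_{\tau'}}{4\pi},\qquad
W_{\Sigma'}^{00}(0)=2W_{\Sigma''}^{00}(0)=\frac{(1-2\Lambda)^2}{\pi}. \tag{3}
$$

For spin-½ dark matter on ⁴He, the general cross section [2,3] reduces to

$$
\frac{d\sigma}{dq^2}=\frac1{4\pi v^2}\bigg\{\Big[c_1F-\frac{q^2c_3}{6m_N^2}X_0\Big]^2+\frac{q^2}{4m_N^2}\Big[c_{11}F-\frac{\tilde c}{6}X_0\Big]^2+\frac{v_\perp^2}{4}\Big[c_8^2+\frac{q^2c_5^2}{m_N^2}\Big]F^2\bigg\}. \tag{4}
$$

Here $F=\langle\sum_ij_0(q\rho_i)\rangle$, $\tilde c=c_{12}-q^2c_{15}/m_N^2$ and $v_\perp^2=v^2-q^2/4\mu_{\chi A}^2$. All couplings are isoscalar.

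### B. Response functions and oscillator quanta

The radius and kinetic energy are defined by $Ar^2=\langle\varrho^2\rangle$ and $K=\langle\sum_i\pi_i^2\rangle/2m_N$. The number of intrinsic oscillator quanta, for oscillator length $b$, is

$$
\hat N=\frac12\sum_i\Big(\frac{\rho_i^2}{b^2}+b^2\pi_i^2\Big)-\frac32(A-1).
$$

Its expectation value is smallest at $b^4=Ar^2/(2m_NK)$, where it equals

$$
\nu=\sqrt{2m_NAr^2K}-\tfrac32(A-1). \tag{5}
$$

Let $\boldsymbol\ell$ and $\hat n$ be the orbital angular momentum and number of quanta of the last Jacobi coordinate, $\boldsymbol\xi_{A-1}=-\sqrt{A/(A-1)}\,\boldsymbol\rho_A$. Then $\mathbf l_A=\frac{A-1}{A}\boldsymbol\ell$. It follows that each $\mathbf l_i$ commutes with $\hat N$ and annihilates functions of $\varrho$.

In an antisymmetric state all nucleons contribute equally, so

$$
\begin{aligned}
X_\tau(q)&=(A-1)\langle t_A^\tau\, g(q\rho_A)\,\boldsymbol\sigma_A\cdot\boldsymbol\ell\rangle,\\
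\Lambda_\tau(q)&=(A-1)\langle t_A^\tau\, g(q\rho_A)\,\ell_z\rangle,\\
\langle\hat N\rangle&=(A-1)\langle\hat n\rangle .
\end{aligned} \tag{6}
$$

All the operators on the right preserve the partial wave $\ell$, in which $\hat n\ge\ell$. The operator $\boldsymbol\sigma_A\cdot\boldsymbol\ell$ vanishes for $\ell=0$. For $\ell\ge1$ its eigenvalues are $\ell$ and $-(\ell+1)\ge-2\ell$. On antisymmetric states we therefore have

$$
-2\hat N\le\hat X\le\hat N,\qquad \hat X\ge-\hat N-(A-1). \tag{7}
$$

For every $q$ and both values of $\tau$, the same argument gives

$$
|X_\tau(q)|\le2\nu,\qquad|\Lambda_\tau(q)|\le\nu . \tag{8}
$$

No property of the nuclear force has been used.

### C. Equivalent nuclear interactions

Let $H$ be an intrinsic $A$-nucleon Hamiltonian that is invariant under rotations, parity, time reversal and isospin. We assume that it has the same domain as the kinetic energy, and that its ground state $\psi$ is a single multiplet of finite radius. A multiplet is *admissible* if it is antisymmetric and transforms like $\psi$ under these symmetries.

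We call $H'=UHU^\dagger$ *equivalent* to $H$ if the unitary $U$ respects the symmetries, and $U-1$ has finite rank and acts within a bounded range of $\varrho$. The difference $H'-H$ is a separable $A$-nucleon force, so lighter systems are unaffected. The spectrum and the asymptotic tails of the bound states are unchanged.

The $S$ matrix is also unchanged [10,13]. Freely moving clusters tend weakly to zero as $t\to\pm\infty$, so $U^\dagger-1$ annihilates them in the limit. The wave operators thus become $U\Omega_\pm$, and $U$ cancels in $S$.

Let $\mathcal C$ be the set of equivalent Hamiltonians whose ground state has the same radius $r$ as $\psi$ and kinetic energy at most $K$. The *exact band* of a quantity is the closure of its values on $\mathcal C$. For ⁴He, all members of $\mathcal C$ agree on every calibration datum used in Ref. [3], since these involve at most three nucleons.

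Our optimality proofs rest on the following property.

**Realization property.** *Every normalized admissible $\varphi$ with radius $r$ and kinetic energy below $K$ is a limit of ground states of Hamiltonians in $\mathcal C$, in the norm $\|f\|+\|\varrho f\|+\|\nabla f\|$.*

To prove it, choose smooth admissible $\varphi_n\to\varphi$ supported in $\varrho\le R_n$, with $R_n\to\infty$. Let $w_n=\eta(\varrho/R_n)\psi$, where the smooth function $\eta$ is 0 below 2 and 1 above 3. Then $w_n\to0$. With $D_s$ the norm-preserving dilation by $s$, set

$$
\psi_n=a_nD_{s_n}\varphi_n+w_n,\qquad a_n^2=\frac{1-\|w_n\|^2}{\|\varphi_n\|^2},\qquad s_n^2=\frac{Ar^2-\|\varrho w_n\|^2}{a_n^2\|\varrho\varphi_n\|^2}.
$$

Since $a_n,s_n\to1$, the two terms eventually have disjoint supports. Then $\psi_n$ is normalized and has radius exactly $r$. It converges to $\varphi$, so its kinetic energy is eventually below $K$.

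Label the members of a multiplet by $\mu$. Rotational and isospin symmetry make $\langle\psi_\mu|\psi_{n,\mu'}\rangle$ a multiple of $\delta_{\mu\mu'}$, and time reversal makes it real. The reflection

$$
U=1-2\sum_\mu|e_\mu\rangle\langle e_\mu|,\qquad e_\mu=\frac{\psi_\mu-\psi_{n,\mu}}{\|\psi_\mu-\psi_{n,\mu}\|}, \tag{9}
$$

therefore maps $\psi$ to $\psi_n$ (take $U=1$ if they coincide). It respects the symmetries and acts only in $\varrho\le3R_n$, which completes the proof.

The moments (1) are continuous in this norm, uniformly in $q$. Indeed, their matrix elements between $f$ and $f'$ are bounded by a constant times $\|\varrho f\|\,\|\nabla f'\|$.

## III. Results

### A. Exact bands for ³He and ⁴He

Our main result is the following table, in which $c=(7+\sqrt{193})/12\simeq1.741$.

| Nucleus | Quantity | Band |
|---|---|---|
| ⁴He | $X$ | $[-2\nu,\ \nu]$ |
| ⁴He | $W_{\Phi''}^{00}(0)$ | $[0,\ \nu^2/9\pi]$ |
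| ³He | $W_{\Phi''}^{00}(0)$ | $[0,\ c^2\nu^2/18\pi]$ |
| ³He | $W_\Delta^{00}(0)$ | $[0,\ \nu^2/16\pi]$ |
| ³He | $\langle\sum_i\sigma_{iz}\rangle=1-2\Lambda$ | $[1-\nu,\ 1+\nu/6]$ |

*Each quantity lies in its band for every Hamiltonian. If $\nu\le2$, each band is exact.* For ⁴He with $r=1.45$ fm, the condition $\nu\le2$ means $K\lesssim104$ MeV.

**Trial states.** Let $\zeta$ be the totally antisymmetric spin–isospin state, and let $\varphi_0\propto e^{-\varrho^2/2b^2}\zeta$ be the oscillator ground state. Let $\varphi_*$ be a normalized admissible state with $N\ge2$ quanta. Suppose that it either has $L\neq0$ or is an eigenstate of $\hat X$ with nonzero eigenvalue. Since $\hat X$, $\hat N$, $\mathbf L^2$ and $\mathbf S^2$ commute with time reversal, their eigenstates can be chosen with the required time-reversal phase.

For $0\le\nu'<\nu\le2$, take

$$
\varphi=\sqrt{1-\nu'/N}\,\varphi_0+\sqrt{\nu'/N}\,\varphi_*,\qquad b^2=\frac{Ar^2}{\nu'+\frac32(A-1)} . \tag{10}
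$$

Every $\mathbf l_i$ annihilates $\varphi_0$, $\varrho^2\varphi_0$ and $\sum_j\pi_j^2\varphi_0$. These three states are thus orthogonal to $\varphi_*$, and the radius and kinetic energy contain no cross terms. By the oscillator virial theorem, $\varphi$ has radius $r$ and kinetic energy

$$
\frac{[\nu'+\frac32(A-1)]^2}{2m_NAr^2}<K .
$$

Its moments (1) are $\nu'/N$ times those of $\varphi_*$. By the realization property, they belong to the exact bands. It remains to find the states with the largest moments per quantum.

**Spin–orbit response of ⁴He.** Equation (7) gives $-2\nu\le X\le\nu$. We show that both ends are reached with $N=2$. In laboratory coordinates, put $\mathbf a_i=2\mathbf r_i-i\boldsymbol\sigma_i\times\mathbf r_i$ and

$$
\begin{aligned}
Q_-&=\sum_{i\ne j}(\boldsymbol\sigma_i\cdot\mathbf r_i)(\boldsymbol\sigma_j\cdot\mathbf r_j)(3-\boldsymbol\tau_i\cdot\boldsymbol\tau_j),\\
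Q_+&=\sum_{i\ne j}\mathbf a_i\cdot\mathbf a_j\,(3+7\boldsymbol\tau_i\cdot\boldsymbol\tau_j).
\end{aligned} \tag{11}
$$

The states $Q_\pm\zeta\exp(-\sum_ir_i^2/2b^2)$ are antisymmetric, with $J^\pi=0^+$ and isospin zero.

They are also nonzero. At $\mathbf r_1=\mathbf r_2=\hat{\mathbf z}$ and $\mathbf r_3=\mathbf r_4=0$, the spin factors are $\sigma_{1z}\sigma_{2z}$ and $4-\sigma_{1x}\sigma_{2x}-\sigma_{1y}\sigma_{2y}$. Both are invertible, as are the isospin factors.

Multiplying a $0s$ orbital by $\boldsymbol\sigma\cdot\mathbf r$ gives a $0p_{1/2}$ orbital. Multiplying it by a component of $\mathbf a$ gives a $0p_{3/2}$ orbital, because $\mathbf a$ is the result of applying $\boldsymbol\sigma\cdot(\mathbf r\times\mathbf p)+2$ to $\mathbf r$. The two states therefore have the pure configurations $(0s)^2(0p_{1/2})^2$ and $(0s)^2(0p_{3/2})^2$. The first is familiar from studies of tensor correlations [14]. On them, $\sum_i\boldsymbol\sigma_i\cdot(\mathbf r_i\times\mathbf p_i)$ equals $-4$ and $+2$, respectively.

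The isospin factors in Eq. (11) are chosen to remove c.m. excitation. Since $\zeta$ is an SU(4) singlet,

$$
\sum_{i\ne j}\boldsymbol\sigma_i\zeta=-\boldsymbol\sigma_j\zeta,\qquad
\sum_{i\ne j}\boldsymbol\tau_i\cdot\boldsymbol\tau_j\,\zeta=-3\zeta,\qquad
\sum_{i\ne j}\boldsymbol\sigma_i\,\boldsymbol\tau_i\cdot\boldsymbol\tau_j\,\zeta=-3\boldsymbol\sigma_j\zeta
$$

for each fixed $j$. Under a common infinitesimal displacement $\mathbf d$, these identities give

$$
\begin{aligned}
\delta Q_-\zeta&=2\sum_j(\boldsymbol\sigma_j\cdot\mathbf r_j)\,\mathbf d\cdot(-3\boldsymbol\sigma_j+3\boldsymbol\sigma_j)\zeta=0,\\
\delta Q_+\zeta&=48\sum_j\mathbf d\cdot(i\,\mathbf a_j\times\boldsymbol\sigma_j-\mathbf a_j)\zeta=0 .
\end{aligned}
$$

The last step uses $(\boldsymbol\sigma\times\mathbf r)\times\boldsymbol\sigma=2\mathbf r+i\boldsymbol\sigma\times\mathbf r$, which implies $i\,\mathbf a\times\boldsymbol\sigma=\mathbf a$.

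Each state thus factorizes into the c.m. Gaussian and an intrinsic state $\varphi_\pm$ with $N=2$. In that Gaussian, $\mathbf R$, $\mathbf P$ and $\mathbf R\times\mathbf P$ have zero mean, so the laboratory and intrinsic spin–orbit moments agree. Hence $\langle\hat X\rangle=-4$ in $\varphi_-$ and $+2$ in $\varphi_+$. Both states saturate Eq. (7) and are therefore eigenstates of $\hat X$. Equations (10) and (2) now give the first two rows of the table.

The result extends to nonzero $q$. Saturation of Eq. (7) by $\varphi_-$ forces the last Jacobi coordinate into a $0s$ or $0p_{1/2}$ orbital. A Gaussian integral gives $\langle0p|g(q\rho_A)|0p\rangle=e^{-3q^2b^2/16}$, and $b^2\le8r^2/9$ in Eq. (10). Together with Eq. (8), for $\nu\le2$ this yields

$$
\frac{\nu^2}{9\pi}\,e^{-q^2r^2/3}\ \le\ \sup_{\mathcal C}W_{\Phi''}^{00}(q)\ \le\ \frac{\nu^2}{9\pi},\qquad \inf_{\mathcal C}W_{\Phi''}^{00}(q)=0 . \tag{12}
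$$

The same sequences of Hamiltonians serve for all $q$.

**Spin–orbit response of ³He.** Here the constant 2 in Eq. (7) can be lowered. Since $\hat X$ commutes with $\hat N$, each shell can be treated separately, and parity allows only even $N$.

- For $N=0$, $\hat X=0$.
- For $N\ge4$, the second inequality in Eq. (7) gives $\hat X\ge-N-2\ge-\frac32N$.
- For $N=2$ there are four multiplets. One is the breathing mode, on which $\hat X=0$.

On the other three $N=2$ multiplets, the Appendix gives

$$
\hat X=-\frac13\begin{pmatrix}0&4&0\\4&2&\sqrt{10}\\0&\sqrt{10}&9\end{pmatrix}. \tag{13}
$$

The matrix in parentheses has characteristic polynomial $(z-4)(z^2-7z-36)$. The lowest eigenvalue of $\hat X$ is thus $-(7+\sqrt{193})/6=-2c$.

Since $c>3/2$, we obtain $-c\hat N\le\hat X\le\hat N$ and hence $|X|\le c\nu$. Using the lowest eigenvector in Eq. (10) proves the third row.

**Orbital and spin responses of ³He.** The Landé formula gives the classical relation [15]

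$$
\Lambda=P({}^4D)+\tfrac23P({}^2P)-\tfrac13P({}^4P)
$$

in terms of $LS$ probabilities. Components with $L\ne0$ need at least two quanta. The list in the Appendix shows that ${}^4P$ components need at least four. Therefore

$$
-\nu/12\le\Lambda\le\nu/2 . \tag{14}
$$

The upper end is reached through Eq. (10) with the $N=2$ D state. The lower end is reached with the $N=4$ ${}^4P$ state built on the mixed-symmetry polynomials $u_k\mathbf n$ of the Appendix. With Eq. (3), this proves the last two rows.

**Relation to the sampled bands.** In both isotopes the D state has maximal spin $S=A/2$. Within that component $\boldsymbol\sigma_i$ can be replaced by $2\mathbf S/A$, and $\hat X$ by $(2/A)\,\mathbf L\cdot\mathbf S=-3$. Since $\mathbf l_i$ is an orbital vector, $\hat X$ has no S–S or S–D matrix elements. Thus

$$
X=-3P_D+\delta_P , \tag{15}
$$

where $P_D$ is the D-state probability and every term in $\delta_P$ involves the P-wave component.

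If $\delta_P$ is neglected, $W_{\Phi''}^{00}(0)=(2J+1)P_D^2/4\pi$. The factor of five in Ref. [3] would then correspond to a factor of about 2.2 in $P_D$. This is only an interpretation, as we have not evaluated $\delta_P$ for those wave functions.

### B. Effect of further calibration

**Density data cannot raise the lower edge.** *There is a sequence in $\mathcal C$ along which $W_{\Phi''}$ and $W_\Delta$ tend to zero, while the full $A$-nucleon position distribution tends to that of $\psi$.* This holds for both isotopes and any $\nu$.

Let $|\psi|$ be the spin–isospin norm of the wave function at each configuration. For $J\le\frac12$, time reversal and isospin symmetry make it the same for all members of the multiplet. It is therefore invariant under rotations, as well as under parity and permutations. So

$$
\varphi=|\psi|\,\zeta \tag{16}
$$

is admissible and has the same position distribution as $\psi$.

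For this state the integrands in Eq. (1) are purely imaginary, so all the moments vanish. Its kinetic energy is controlled by the identity underlying the diamagnetic inequality [16],

$$
|\nabla\psi|^2=\big|\nabla|\psi|\big|^2+|\psi|^2\,\big|\nabla(\psi/|\psi|)\big|^2 .
$$

If the last term vanishes identically, the moments of $\psi$ are already zero. Otherwise $\varphi$ has kinetic energy below $K$, and the realization property proves the claim.

In particular, $W_M^{00}(q)$ is reproduced to any accuracy, uniformly in $q$. If the asymptotic tail is allowed to change, Eq. (9) can be applied directly to $\varphi$. Then $W_M^{00}$ is preserved exactly and $W_{\Phi''}=W_\Delta=0$ at every $q$.

**Electroweak matrix elements cannot replace the cap on $K$.** *For either isotope and any real $x$, there are equivalent Hamiltonians with*

$$
X\to x,\qquad\|U-1\|\to0,\qquad \sup_q|\delta\Lambda_\tau(q)|\to0 . \tag{17}
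$$

*Here $U-1$ can be confined to any region $\varrho<R_0$ in which $\psi$ is not identically zero.*

The matrix elements of any bounded operator then change arbitrarily little, whether elastic or inelastic. This covers $M$, $\Sigma'$, $\Sigma''$ and the Gamow–Teller operator. The radii are also preserved in the limit, because the change is confined to $\varrho<R_0$. So are the one-body magnetic form factors, which combine $\Sigma'$ and $\Delta$.

For the proof, put $\theta=\sum_j\rho_j^4$ and $\Xi=[\hat X,\theta]=\sum_i\boldsymbol\sigma_i\cdot\mathbf y_i$, where

$$
\mathbf y_i=\mathbf l_i\theta=\frac{4i}{A}\,\boldsymbol\rho_i\times\sum_j\rho_j^2\boldsymbol\rho_j .
$$

The matrix function $\Xi$ is anti-Hermitian and respects all the symmetries. Let $f_1=h(\varrho)\zeta$, with $h\neq0$ real, smooth and supported in $\varrho<R_0$. Let $f_2$ be the component of $\Xi f_1$ with total spin $S=J+1$.

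This component is nonzero. Projecting $\zeta$ on isospin one for the pair $(1,2)$ puts that pair in a spin singlet. The amplitude for $\Xi$ to turn it into $|{\uparrow\uparrow}\rangle$, giving $M_S=J+1$, is proportional to a spherical component of $\mathbf y_1-\mathbf y_2$. That component does not vanish identically.

Now set $\phi_k=f_1\cos k\theta+f_2\sin k\theta$. Pointwise, $f_2^\dagger\Xi f_1=-f_1^\dagger\Xi f_2=|f_2|^2$, while $f_1^\dagger\Xi f_1$ and $f_2^\dagger\Xi f_2$ are imaginary. Hence

$$
\langle\phi_k|\hat X|\phi_k\rangle=-k\|f_2\|^2+O(1)\qquad(k\to\pm\infty). \tag{18}
$$

The operator defining $\Lambda_\tau(q)$ is independent of spin and does not connect $f_1$ to $f_2$. In its diagonal terms, the contribution proportional to $k$ is imaginary and drops out. Its expectation value in $\phi_k$ is thus $O(1)$, uniformly in $q$.

Let $w$ be $\psi$ times a smooth real function of $\varrho$ supported in $\varrho<R_0$, scaled so that $\langle w|\psi\rangle=1$. Take

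$$
U=\exp\Big[\gamma\sum_\mu\big(|\phi_{k,\mu}\rangle\langle w_\mu|-|w_\mu\rangle\langle\phi_{k,\mu}|\big)\Big],\qquad\gamma=\alpha|k|^{-1/2}.
$$

Then $\|U-1\|=O(\gamma)$ and $U\psi=\psi+[\gamma+O(\gamma^2)]\phi_k+O(\gamma)w$. All cross terms in the moments are $O(\gamma)$, as one sees by letting the derivative act on $\psi$ or $w$. Consequently $\delta\Lambda_\tau\to0$, whereas $\delta X\to\mp\alpha^2\|f_2\|^2$. Choosing $\alpha$ and the sign of $k$ proves Eq. (17).

### C. Heavier nuclei

The Pauli principle strengthens Eq. (7) for larger $A$. Multiply $\psi$ by the c.m. Gaussian. The laboratory expectation values of the total number of quanta and of $\sum_i\boldsymbol\sigma_i\cdot(\mathbf r_i\times\mathbf p_i)$ are then $\nu$ and $X$.

For $\lambda>1$, let $E_\pm(Z)$ be the sum of the lowest $Z$ eigenvalues of the single-particle operator $h_\pm=\lambda\hat n\mp\boldsymbol\sigma\cdot(\mathbf r\times\mathbf p)$, where $\hat n$ now counts laboratory quanta. Filling the lowest levels with protons and with neutrons gives, for any nucleus,

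$$
\pm X\le\lambda\nu-E_\pm(Z)-E_\pm(A-Z). \tag{19}
$$

Suppose that the nucleons just suffice to fill the oscillator shells up to $n$, and choose $\lambda=2(n+1)$. The levels of $h_+$ in those shells are at most $\lambda n+n+1$, and all others are at least that large. The same holds for $h_-$ with $\lambda n+n$. Filled shells have zero spin–orbit sum, so

$$
|X({}^{16}\mathrm O)|\le4(\nu-12),\qquad|X({}^{40}\mathrm{Ca})|\le6(\nu-60). \tag{20}
$$

The constants are optimal. Move the four $0p_{1/2}$ nucleons of ¹⁶O to $0d_{5/2}$, or the eight $0d_{3/2}$ nucleons of ⁴⁰Ca to $0f_{7/2}$, and couple them to zero angular momentum and isospin. This gives equality in Eq. (20). The c.m. lowering operator annihilates these states, because it can only move nucleons into full orbits.

Mixing with the closed-shell state, in analogy with Eq. (10), produces no one-body cross terms. The resulting bands for $W_{\Phi''}^{00}(0)=X^2/36\pi$ are therefore exact for $\nu\le16$ and $\nu\le68$, respectively. These ranges correspond to very soft interactions. For harder ones, Eq. (20) remains a valid bound.

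### D. Consequences for dark matter searches

For ⁴He and dark matter speeds up to 800 km/s, the momentum transfer is at most about 20 MeV for any dark matter mass. With $r\le1.6$ fm, the exponential in Eq. (12) then exceeds 0.99.

Every directional or total recoil rate is an integral of Eq. (4) with a nonnegative weight. For a single operator $\mathcal O_3$, $\mathcal O_{12}$ or $\mathcal O_{15}$, let $\overline{\mathcal R}$ be the rate obtained by setting $X_0(q)^2=4\nu^2$. For $\nu\le2$, the exact band is

$$
0\le\mathcal R\le\beta\,\overline{\mathcal R},\qquad0.99\le\beta\le1 . \tag{21}
$$

This holds for every such halo, every threshold and every recoil direction. It replaces the sampled factor of five for $\mathcal O_{15}$ [3]. Since the lower edge is zero, a null ⁴He search limits one of these one-body couplings only after a particular form of the nuclear Hamiltonian has been chosen.

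As an illustration, a published calculation with a chiral N³LO two-nucleon potential gives $K=69.2$ MeV, $r=1.516$ fm and $P_D=9.3\%$ for ⁴He [17]. Then $\nu=1.04$ and

$$
-2.08\le X\le1.04,\qquad0\le W_{\Phi''}^{00}\lesssim0.038 .
$$

The D-state term of Eq. (15) alone would give $W_{\Phi''}^{00}(0)\simeq7\times10^{-4}$.

A nonzero signal can be guaranteed when a coherent coupling is also present. Put $\kappa=-\tilde c/c_{11}$. As $q\to0$, the spin–orbit moment multiplies the second term of Eq. (4) by $(1+\kappa X/24)^2$. For $\nu\le2$, this factor is bounded away from zero on $\mathcal C$ if and only if

$$
-24<\kappa\nu<12 . \tag{22}
$$

For example, the tensor coupling $\bar\chi i\sigma^{\mu\nu}\gamma_5\chi\,\bar N\sigma_{\mu\nu}N$ has $c_{12}=-4c_{11}$ [18], so $\kappa=4$. The exact band of the factor is

$$
\big[(1-\nu/3)^2,\ (1+\nu/6)^2\big],
$$

which is $[0.43,\,1.38]$ at $\nu=1.04$. In the same long-wavelength limit, a coupling bound derived without the spin–orbit response can weaken by at most a factor of about 1.5.

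## IV. Discussion and outlook

We have replaced sampled uncertainty bands for the isoscalar spin–orbit, orbital and spin responses of helium by closed formulas. They hold for every nuclear interaction. At zero momentum transfer and $\nu\le2$, they cannot be narrowed using the spectrum, $S$ matrix, radius and cap on the kinetic energy. We have also shown that density data cannot exclude a vanishing spin–orbit response, and that the usual one-body electroweak matrix elements cannot bound it from above.

The exact bands are wider than the sampled ones and are not probability intervals. The forces that reach their edges need not be natural in chiral power counting. A narrower band can be justified by such an assumption, which is then information beyond the data held fixed here.

Some cases remain open. We have not proved optimality for $\nu>2$, for the isovector bounds in Eq. (8), or for ³He at nonzero $q$. For ³He, the class $\mathcal C$ also does not fix the triton half-life or the separate proton and neutron radii. Imposing these together with the cap on $K$ could narrow its bands.

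The physical cross section does not change if the dark matter operator $O$ is transformed along with the Hamiltonian. The widths found here are therefore the possible sizes of the many-body contribution $UOU^\dagger-O$, which the one-body approximation omits. For the spin–orbit response of helium, that contribution can account for the whole amplitude. A precise prediction will require many-body dark matter currents matched in the same scheme as the nuclear force.

## Appendix: The two-quantum shell of ³He

Quadratic polynomials in the two Jacobi vectors have the following permutation symmetries:

- $L=0$: symmetric or mixed;
- $L=1$: antisymmetric;
- $L=2$: symmetric or mixed.

At isospin ½, each of the three symmetries occurs once among spin–isospin states with $S=\frac12$. Only mixed symmetry occurs for $S=\frac32$. There are thus four antisymmetric multiplets with $J=\frac12$: the breathing mode, the mixed-symmetry state ${}^2S'$, one ${}^2P$ state and one ${}^4D$ state.

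Let $(i,j,k)$ run over cyclic permutations, and define

$$
u_k=\rho_k^2-\tfrac13\varrho^2,\qquad \mathbf n=\boldsymbol\rho_i\times\boldsymbol\rho_j,\qquad \mathbf V=\sum_{\rm cyc}\boldsymbol\sigma_i\times\boldsymbol\sigma_j,
$$

$$
\Pi_k=\tfrac12(1+\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j),\qquad
T_k^{ab}=\tfrac12(\sigma_i^a\sigma_j^b+\sigma_i^b\sigma_j^a)-\tfrac13\delta^{ab}\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j .
$$

The vector $\mathbf n$ is the same for all three pairs because $\sum_i\boldsymbol\rho_i=0$. The last three multiplets are

$$
|S'\rangle=\sum_ku_k\Pi_k\varphi_0,\qquad|P\rangle=\mathbf n\cdot\mathbf V\varphi_0,\qquad|D\rangle=\sum_k\rho_k^a\rho_k^bT_k^{ab}\varphi_0 .
$$

**Norms.** Choose units in which $\langle\rho_k^a\rho_m^b\rangle=\delta^{ab}G_{km}$ in $\varphi_0$, with $G_{km}=\delta_{km}-\frac13$. Wick's theorem gives $\langle u_ku_m\rangle=6G_{km}^2-\frac43$ and $\langle n^an^b\rangle=\frac23\delta^{ab}$.

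In $\zeta$ one has $\langle\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\rangle=-1$, and $\langle\Pi_k\Pi_m\rangle=-\frac12$ for $k\ne m$. The Pauli algebra gives

$$
\mathbf V^2=18-6\sum_{i<j}\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j,\qquad T_k^{ab}T_k^{ab}=5+\tfrac53\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j ,
$$

with mean values $36$ and $\frac{10}3$. The tensor $\sum_kT_k^{ab}$ is built from the total spin and annihilates $S=\frac12$ states. Hence $\langle T_k^{ab}T_m^{ab}\rangle=-\frac53$ for $k\neq m$. Therefore

$$
\langle S'|S'\rangle=6,\qquad\langle P|P\rangle=24,\qquad\langle D|D\rangle=\sum_{k,m}2G_{km}^2\langle T_k^{ab}T_m^{ab}\rangle=\tfrac{20}3 .
$$

**Off-diagonal elements.** We use $[\pi_m^a,\rho_k^b]=-i\delta^{ab}G_{mk}$. This gives $\mathbf l_m\rho_k^2=\frac{2i}3\boldsymbol\rho_m\times\boldsymbol\rho_k$. Since $(\boldsymbol\sigma_j-\boldsymbol\sigma_i)\Pi_k=i\boldsymbol\sigma_i\times\boldsymbol\sigma_j$, we find

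$$
\hat X|S'\rangle=-\tfrac23|P\rangle .
$$

Similarly, the $L=1$ part of $l_m^c(\rho_k^a\rho_k^b)T_k^{ab}$ is $-\frac i3(\boldsymbol\rho_m\times\boldsymbol\rho_k)^eT_k^{ec}$. The identity

$$
(\sigma_i-\sigma_j)^cT_k^{ec}=\tfrac53(\boldsymbol\sigma_j-\boldsymbol\sigma_i+i\boldsymbol\sigma_i\times\boldsymbol\sigma_j)^e
$$

then shows that the $L=1$ part of $\hat X|D\rangle$ is $-\frac59|P\rangle$. After normalization, the two matrix elements are $-\frac43$ and $-\frac{\sqrt{10}}3$.

**Diagonal elements.** The $S'$ element vanishes. The $D$ element is $-3$, as shown above Eq. (15). Permutations change $\mathbf n$ only by a sign, so all the $\mathbf l_i$ have the same matrix elements, $\mathbf L/3$, between its components. The $P$ element is thus $\frac23\mathbf L\cdot\mathbf S=-\frac23$. This establishes Eq. (13).
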